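\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{E-values on graphs: Merging, efficiency,\\ and the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E-values are averaged when nothing is known about their dependence and multiplied when they are independent.
In this paper we treat the cases in between, where dependence is confined to the edges of a known graph.
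The average and the product turn out to be extreme instances of one merging function, the independence polynomial of the graph.
It is the only exact merging function that multiplies unrelated evidence, and its domain of validity is that of the Lov\'asz local lemma.
It needs no moment assumptions, adapts to the actual correlations, and on sparse graphs is asymptotically a likelihood ratio.
In particular, for $K$ weak e-values, allowing for dependence along any known graph of degree $o(\sqrt K)$ costs nothing asymptotically, and the order $\sqrt K$ is sharp.
\end{abstract}

\section{Introduction}

The problem of merging e-values has mostly been studied in two extreme situations.
An \emph{e-variable} is a nonnegative random variable with expectation at most 1 under the null hypothesis, and its realized value, an \emph{e-value}, measures evidence against that hypothesis.
Vovk and Wang \cite{VW21} showed that under arbitrary dependence averaging is essentially the only symmetric way of merging e-values, while independent e-values may be multiplied.
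Wang \cite{W25} later removed the assumption of symmetry.
The gap between the two situations is wide: the product of $K$ weak e-values can grow exponentially in $K$, but their average does not grow at all.

Much real data lies in between.
Studies share some of their subjects, forecasts have overlapping horizons, and outcomes in a network are correlated between neighbours.
In each case we know a graph of the pairs that may be dependent, but not how dependent they are.
The usual remedy is to colour the graph, multiply within each colour class, and average the products.
With $\chi$ classes of equal size this divides the growth rate by $\chi$, even when the e-values happen to be independent.
Another remedy is to cut the graph into small separated blocks, but on an expander this discards a fixed fraction of the data.

The main message of this paper is that such losses can be avoided.
Call a set of vertices \emph{stable} if it contains no edge, and put
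\begin{equation}\label{eq:intro}
  F_\lambda(e_1,\dots,e_K):=\sum_{I\text{ stable}}\ \prod_{k\in I}\lambda(e_k-1).
\end{equation}
For the complete graph and $\lambda=1/K$ this is the average, and for the edgeless graph and $\lambda=1$ it is the product.
For every graph it produces an e-value as long as $\lambda$ satisfies the condition of the local lemma.
Moreover, up to an explicit cubic term,
\[
  \ln F_\lambda\approx\lambda S-\frac{\lambda^2}{2}V,
\]
where $S:=\sum_k(e_k-1)$ and $V$ is the sum of $(e_j-1)(e_k-1)$ over all ordered pairs of equal or adjacent vertices.
This $V$ is the usual dependence-robust estimate of the variance of $S$.
So \eqref{eq:intro} is valid in finite samples under every dependence allowed by the graph, yet pays only for the dependence that is present.

Section~\ref{sec:def} gives the definitions and recalls the local lemma.
In Section~\ref{sec:merge} we characterize \eqref{eq:intro} and show that, for a fixed graph, no merging function exceeds it by more than a constant factor.
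Section~\ref{sec:weak} contains the main results, the expansion above and the asymptotic optimality that follows from it.
It also determines the price of a dense graph and of an unknown one.
In Section~\ref{sec:p} we merge e-values on a graph into a p-value, Section~\ref{sec:app} gives applications, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app:lit} discusses earlier work, and Appendix~\ref{app:unknown} contains one postponed proof.

\section{Dependency graphs and connections with the local lemma}\label{sec:def}

Let $G$ be a graph on $[K]:=\{1,\dots,K\}$.
We write $N[k]$ for the set consisting of $k$ and its neighbours, and put $N[A]:=\bigcup_{k\in A}N[k]$ and $D:=\max_k|N[k]|$.
Two sets of vertices are \emph{separated} if they are disjoint and no edge joins them.
E-variables $\bE=(E_1,\dots,E_K)$ are \emph{$G$-dependent} if $(E_k)_{k\in A}$ and $(E_k)_{k\in B}$ are independent whenever $A$ and $B$ are separated.
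They are \emph{$G$-valid} if they satisfy the weaker condition
\[
  \E\bigl[E_k\mid E_j,\ j\notin N[k]\bigr]\le1\quad\text{a.s.},\qquad k\in[K].
\]

A Borel function $F:[0,\infty)^K\to[0,\infty)$ is a \emph{$G$-merging function} if $F(\bE)$ is an e-variable for all $G$-dependent e-variables $\bE$.
It is \emph{admissible} if no other $G$-merging function is everywhere at least as large.
We call $F$ \emph{exact} if $\E[F(\bE)]=1$ for all $G$-dependent $\bE$ whose components have mean 1.
For $\be\in[0,\infty)^K$, let $\be^A$ agree with $\be$ on $A$ and equal 1 elsewhere.
We call $F$ \emph{multiplicative} if
\[
  F(\be^{A\cup B})=F(\be^A)F(\be^B)\quad\text{for all separated $A$ and $B$}.
\]
In words, when the other studies report nothing, the evidence from two unrelated groups is multiplied.

The \emph{independence polynomial} of $A\subseteq[K]$ is
\[
  Z_A(x):=\sum_{I\subseteq A,\ I\text{ stable}}\ \prod_{k\in I}x_k,\qquad x\in\mathbb R^K,
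\]
where the empty set contributes 1, and $Z:=Z_{[K]}$.
Clearly $Z_{A\cup B}=Z_AZ_B$ for separated $A$ and $B$, and
\begin{equation}\label{eq:rec}
  Z_A=Z_{A\setminus\{k\}}+x_kZ_{A\setminus N[k]},\qquad k\in A.
\end{equation}
Set
\[
  \Lambda_G:=\bigl\{\lambda\in[0,\infty)^K: Z_A(-\lambda)\ge0\text{ for all }A\subseteq[K]\bigr\}.
\]
With strict inequalities this is Shearer's \cite{S85} region.
It consists of exactly those $\lambda$ for which events with dependency graph $G$ and probabilities at most $\lambda_k$ can always be avoided simultaneously with positive probability.
We will not use that theorem, only the following version of the standard induction behind it (cf.\ \cite{SS05}).

\begin{lemma}\label{lem:ratio}
Let $\lambda\in[0,\infty)^K$ satisfy $\sum_{j\in N[k]}\lambda_j\le\kappa$ for all $k$, and let $c>0$ satisfy $\ee^{c\kappa}\le c$.
Then, for all $x\ge-\lambda$ and all $A,U\subseteq[K]$,
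\[
  0<Z_{A\setminus U}(x)\le\exp\Bigl(c\sum_{j\in U}\lambda_j\Bigr)Z_A(x).
\]
\end{lemma}

\begin{proof}
It suffices to show that $Z_A\ge\ee^{-c\lambda_k}Z_{A\setminus\{k\}}>0$ for $k\in A$, which we do by induction on $|A|$, starting from $Z_\emptyset=1$.
Removing the neighbours of $k$ one at a time gives
$0<Z_{A\setminus N[k]}\le\ee^{c(\kappa-\lambda_k)}Z_{A\setminus\{k\}}$.
By \eqref{eq:rec},
\[
  \frac{Z_A}{Z_{A\setminus\{k\}}}\ge1-\lambda_k\ee^{c(\kappa-\lambda_k)}\ge1-c\lambda_k\ee^{-c\lambda_k}\ge\ee^{-c\lambda_k}.\qedhere
\]
\end{proof}

The lemma applies with $(\kappa,c)=(1/\ee,\ee)$ and with $(\kappa,c)=(1/4,3^{1/3})$.
The first pair shows that $\Lambda_G$ contains every constant vector $\lambda\in[0,1/(\ee D)]$.
(We identify constant vectors with numbers.)

\section{Merging e-values on a graph}\label{sec:merge}

For a vector $\lambda$ of \emph{stakes}, the general form of \eqref{eq:intro} is
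\[
  F_\lambda(\be):=Z\bigl(\lambda_1(e_1-1),\dots,\lambda_K(e_K-1)\bigr).
\]
If $G$ is complete, $\Lambda_G=\{\lambda\ge0:\sum_k\lambda_k\le1\}$, and the $F_\lambda$ are the weighted averages of $1,e_1,\dots,e_K$.
If $G$ has no edges, $\Lambda_G=[0,1]^K$ and $F_\lambda(\be)=\prod_k(1-\lambda_k+\lambda_ke_k)$.

\begin{proposition}\label{prop:valid}
If $\lambda\in\Lambda_G$, then $F_\lambda$ is an increasing, exact, multiplicative, and admissible $G$-merging function, and $F_\lambda(\bE)$ is an e-variable for all $G$-valid $\bE$.
If $\lambda\notin\Lambda_G$, then $F_\lambda$ takes negative values.
\end{proposition}

\begin{proof}
Expanding the products gives
\begin{equation}\label{eq:mix}
  F_\lambda(\be)=\sum_{I\text{ stable}}\pi(I)\prod_{k\in I}e_k,
  \qquad
  \pi(I):=Z_{[K]\setminus N[I]}(-\lambda)\prod_{k\in I}\lambda_k.
\end{equation}
For $\lambda\in\Lambda_G$ the weights $\pi(I)$ are nonnegative, and they sum to $F_\lambda(1,\dots,1)=1$.
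If $\bE$ is $G$-valid and $I$ is stable, removing one factor at a time by conditioning gives $\E\prod_{k\in I}E_k\le1$.
Equality holds for $G$-dependent variables with mean 1.
Multiplicativity is inherited from $Z$.
For admissibility we argue as in \cite[Proposition~4.1]{VW21}.
Any point $\be$ is an atom of some vector $\bE$ of independent variables with mean 1, so a function $F\ge F_\lambda$ with $F(\be)>F_\lambda(\be)$ has $\E[F(\bE)]>1$.

If $\lambda_k<0$, then $F_\lambda(\be^{\{k\}})<0$ for large $e_k$.
Finally, $F_\lambda(\be)=Z_A(-\lambda)$ when $\be$ is 0 on $A$ and 1 elsewhere.
\end{proof}

Thus $F_\lambda$ is a mixture of products over stable sets, as are the colouring methods.
What distinguishes it is that the random set $I\sim\pi$ has no correlations other than those forced by the edges.
The next theorem says that the local lemma is not an artefact of the construction.
It assumes nothing about the form of $F$.

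\begin{theorem}\label{thm:unique}
A Borel function $F:[0,\infty)^K\to[0,\infty)$ is exact and multiplicative if and only if $F=F_\lambda$ for some $\lambda\in\Lambda_G$.
\end{theorem}

\begin{proof}
Only the ``only if'' part remains.
Exactness gives $F(1,\dots,1)=1$.
Let $f(t)$ be the value of $F$ when the $k$th argument is $t$ and the others are 1.
For $a<1<b$, exactness for the mean-one distribution on $\{a,b\}$ gives
\[
  \frac{f(a)-1}{a-1}=\frac{f(b)-1}{b-1}.
\]
So $f(t)=1+\lambda_k(t-1)$ for some $\lambda_k$, and this defines $\lambda$.

We show that $F(\be)=F_\lambda(\be)$ by induction on the size of $A:=\{k:e_k\ne1\}$.
The case $|A|\le1$ is done.
If $A$ is disconnected in $G$, we use the multiplicativity of both functions.
If $A$ is connected and $|A|\ge2$, it suffices to check that both functions satisfy
\begin{equation}\label{eq:alt}
  \sum_{T\subseteq A}(-1)^{|A\setminus T|}F(\be^T)=0.
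\end{equation}
For $F_\lambda$ this holds because $A$ is not stable, so that each monomial omits a vertex of $A$.

For $F$, take a product $\mu$ of finitely supported mean-one distributions whose $k$th factor charges both 1 and $e_k$ if $k\in A$ and is the point mass $\delta_1$ otherwise.
For small $\epsilon>0$,
\[
  \mu':=\mu+\epsilon\sum_{T\subseteq A}(-1)^{|A\setminus T|}\delta_{\be^T}
\]
is a probability measure.
It has the same marginal as $\mu$ on every set of coordinates that does not contain $A$; in particular, all its means are 1.
Let $B$ and $C$ be separated.
If $B\cup C$ does not contain $A$, the two groups of coordinates are independent under $\mu'$, as they are under $\mu$.
If it does, one of $B$ and $C$ contains the connected set $A$, and the coordinates in the other are constant.
Hence $\mu'$ is $G$-dependent, and $\int F\dd\mu'=\int F\dd\mu=1$ gives \eqref{eq:alt}.

So $F=F_\lambda$, and $\lambda\in\Lambda_G$ because $F\ge0$.
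\end{proof}

\subsection*{Comparison with other merging functions}

Let $H(\be):=\max_{I\text{ stable}}\prod_{k\in I}e_k$, so that $H\ge1$.

\begin{proposition}\label{prop:upper}
Every $G$-merging function satisfies $F\le(2K)^KH$.
If $F$ is also convex in each argument, it is dominated by a mixture of products over stable sets.
\end{proposition}

\begin{proof}
Fix $\be$, and put $c:=1/(2K)$ and $m(A):=c^{|A|}/H(\be^A)$.
Then $m(A\cup B)=m(A)m(B)$ for separated sets, and $m(T)\le c^{|T\setminus A|}m(A)$ for $T\supseteq A$.
Therefore
\[
  p(A):=\sum_{T\supseteq A}(-1)^{|T\setminus A|}m(T)\ge m(A)\bigl(2-(1+c)^K\bigr)>0.
\]
By M\"obius inversion, $p$ is the distribution of a random set $\mathcal A$ with $\P(A\subseteq\mathcal A)=m(A)$ for all $A$.
The variables $E_k:=e_k1_{\{k\in\mathcal A\}}$ have means at most 1, and they are $G$-dependent because $m$ factorizes.
Since $\P(\bE=\be)\ge c^K/H(\be)$, the first statement follows.

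Now let $F$ be convex in each argument.
For $t>\max(1,e_1,\dots,e_K)$ put $a_A(t):=F(t1_A)/t^{|A|}$, where $1_A$ is the indicator vector of $A$.
Convexity on $[0,t]$, applied to one argument at a time, gives $F(\be)\le\sum_Aa_A(t)\prod_{k\in A}e_k$.
Independent mean-one variables with values in $\{0,t\}$ give $\sum_Aa_A(t)\le(1-1/t)^{-K}$.
By the first statement, $a_A(t)\le(2K)^K/t$ if $A$ is not stable.
Let $t\to\infty$ along a sequence on which all $a_A(t)$ converge, and give any missing mass to the empty set.
\end{proof}

For constant $\lambda\in(0,1/(\ee D)]$ all weights in \eqref{eq:mix} are positive, by Lemma~\ref{lem:ratio}.
Hence $F\le C_{G,\lambda}F_\lambda$ for \emph{every} $G$-merging function $F$, and $F_\lambda$ has the best possible growth rate when a fixed number of studies become large.
The second statement shows that exactness in Theorem~\ref{thm:unique} can be replaced by being an admissible $G$-merging function that is convex in each argument.

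\subsection*{Testing by exploration}

Suppose that we reveal the e-values in an adaptively chosen order and stop when we like.
The revealed set $\mathcal A$ is then a \emph{stopping set}: for each $A$, the event $\{\mathcal A=A\}$ is determined by $(E_k)_{k\in A}$.
Let $W_A$ be the value of $F_\lambda$ at the vector that equals $E_k$ on $A$, 0 on $N[A]\setminus A$, and 1 elsewhere.

\begin{proposition}
If $\lambda\in\Lambda_G$, $\bE$ is $G$-dependent, and $\mathcal A$ is a stopping set, then $W_{\mathcal A}$ is an e-variable.
\end{proposition}

\begin{proof}
As $F_\lambda$ is increasing, we may assume that all means are 1 (divide each $E_k$ by its mean, or replace it by 1 if the mean is 0).
Setting the arguments in $N[A]\setminus A$ to 0 can only decrease $F_\lambda$, and the arguments outside $N[A]$ are independent of those in $A$.
By \eqref{eq:mix}, $W_A\le\E[F_\lambda(\bE)\mid E_k,\ k\in A]$.
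Multiply by $1_{\{\mathcal A=A\}}$, take expectations, and sum over $A$.
\end{proof}

\section{Merging many weak e-values}\label{sec:weak}

The constant in Proposition~\ref{prop:upper} is of no use when $K$ is large and each e-value carries little evidence.
For this case we need an estimate that is uniform over graphs and over the values of the inputs.

\begin{theorem}\label{thm:main}
Let $\lambda\in[0,\infty)^K$ satisfy $\sum_{j\in N[k]}\lambda_j\le1/4$ for all $k$.
For any $\be\in[0,\infty)^K$, put $x_k:=\lambda_k(e_k-1)$ and $a_k:=\sum_{j\in N[k]}|x_j|$.
Then
\[
  \Bigl|\,\ln F_\lambda(\be)-\sum_kx_k+\frac12\sum_k\sum_{j\in N[k]}x_jx_k\Bigr|\le2\sum_k|x_k|a_k^2.
\]
\end{theorem}

\begin{proof}
For $t\in[0,1]$ and $U\subseteq[K]$, put $\rho(U):=Z_{[K]\setminus U}(tx)/Z(tx)$.
Since $tx\ge-\lambda$, Lemma~\ref{lem:ratio} with $c=3^{1/3}$ gives $0<\rho(U)\le\ee^{3c/4}\le3$ whenever $U$ is covered by three sets of the form $N[\cdot]$.
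Deleting the vertices of $U$ one at a time and using \eqref{eq:rec} at each step, we obtain
\begin{equation}\label{eq:tel}
  1-\rho(U)=t\sum_{l\in U}x_l\,\rho(U_l)
\end{equation}
for some sets $U_l\subseteq U\cup N[l]$.
For $U=N[k]$ this reads
\[
  \rho(N[k])=1-t\sum_{j\in N[k]}x_j\,\rho(U_{kj}),\qquad U_{kj}\subseteq N[k]\cup N[j].
\]
Applying \eqref{eq:tel} once more, now to $U_{kj}$, gives $|1-\rho(U_{kj})|\le3t(a_k+a_j)$.
By \eqref{eq:rec}, $\frac{\mathrm d}{\mathrm dt}\ln Z(tx)=\sum_kx_k\rho(N[k])$.
Hence
\[
  \Bigl|\frac{\mathrm d}{\mathrm dt}\ln Z(tx)-\sum_kx_k+t\sum_k\sum_{j\in N[k]}x_jx_k\Bigr|
  \le3t^2\sum_k\sum_{j\in N[k]}|x_jx_k|(a_k+a_j).
\]
By symmetry the right-hand side equals $6t^2\sum_k|x_k|a_k^2$.
It remains to integrate over $t\in[0,1]$.
\end{proof}

From now on the stakes are constant.
With $Y_k:=E_k-1$ and $T_k:=\sum_{j\in N[k]}Y_j$, put
\[
  S:=\sum_kY_k,\qquad V:=\sum_kY_kT_k,\qquad R:=\sum_k|Y_k|\Bigl(\sum_{j\in N[k]}|Y_j|\Bigr)^2.
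\]
Evaluating $F_\lambda$ exactly can be expensive, but these three sums take one pass over the edges.

\begin{corollary}\label{cor:closed}
For $G$-valid e-variables and $0\le\lambda\le\lambda_0:=1/(4D)$,
\begin{equation}\label{eq:closed}
  \E\exp\Bigl(\lambda S-\frac{\lambda^2}{2}V-2\lambda^3R\Bigr)\le1.
\end{equation}
The $G$-merging function
\[
  F^*:=\int_0^{\lambda_0}\frac{F_\lambda\dd\lambda}{\lambda(1+\ln(\lambda_0/\lambda))^2}
\]
needs no tuning.
Whenever $V>0$, $z:=S/\sqrt V\ge1$, and $\hat\lambda:=S/V\le\lambda_0$, it satisfies
\[
  \ln F^*(\bE)\ge\frac{z^2-1}{2}-\ln z-2\ln\Bigl(2+\ln\frac{\lambda_0}{\hat\lambda}\Bigr)-2\hat\lambda^3R.
\]
\end{corollary}

\begin{proof}
Inequality \eqref{eq:closed} combines Proposition~\ref{prop:valid} and Theorem~\ref{thm:main}.
The mixing measure in $F^*$ has total mass 1.
On $[\hat\lambda\ee^{-1/z},\hat\lambda]$ we have $\lambda S-\lambda^2V/2\ge(z^2-1)/2$, and this interval has mass at least $z^{-1}(2+\ln(\lambda_0/\hat\lambda))^{-2}$.
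\end{proof}

\subsection*{Asymptotic optimality}

Let $K\to\infty$, with the graph and the null distribution $P$ depending on $K$.
Assume that $\E[Y_k\mid Y_j,\ j\notin N[k]]=0$ under $P$, so that $\sigma^2:=\Var S$ equals $\E V$.
Our conditions are
\begin{equation}\label{eq:cond}
  D/\sigma\to0,\qquad \E R/\sigma^3\to0,\qquad \E|V/\sigma^2-1|\to0.
\end{equation}
For $G$-dependent variables with $\E Y_k^4\le b^4$, the last two follow from $\eta:=KD^2b^3/\sigma^3\to0$.
Indeed, $\E R\le KD^2b^3$.
Also, $V$ is a sum of at most $KD$ products, each correlated with at most $4D^2$ of them, so $\Var V\le4KD^3b^4\le4\eta^{4/3}\sigma^4$.
These conditions concern only power; validity never needs them.

\begin{theorem}\label{thm:opt}
Assume \eqref{eq:cond}, fix $\theta>0$, and put $F:=F_{\theta/\sigma}(\bE)$.
Under $P$, $S/\sigma$ converges in distribution to $N(0,1)$, and
\begin{equation}\label{eq:lan}
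  \ln F=\theta S/\sigma-\theta^2/2+o_P(1).
\end{equation}
Let $Q\ll P$ be any alternatives whose likelihood ratio $L$ also has the expansion \eqref{eq:lan}.
Then $F/L\to1$ in $Q$-probability.
Moreover, any e-variables $F'$ for $P$, even ones chosen with full knowledge of $P$ and $Q$, satisfy $\limsup Q(F'\ge tF)\le1/t$ for all $t>1$.
\end{theorem}

\begin{proof}
Eventually $\theta/\sigma\le1/(4D)$, and so Theorem~\ref{thm:main} gives \eqref{eq:lan}.
Let $\phi(u):=\E\ee^{\mathrm iuS/\sigma}$.
Since $S-T_k$ is a function of the $Y_j$ with $j\notin N[k]$,
\[
  \phi'(u)=\frac{\mathrm i}{\sigma}\sum_k\E\bigl[Y_k\ee^{\mathrm iuS/\sigma}(1-\ee^{-\mathrm iuT_k/\sigma})\bigr].
\]
Taylor's formula yields
\[
  |\phi'(u)+u\phi(u)|\le|u|\,\E|V/\sigma^2-1|+u^2\E R/(2\sigma^3),
\]
and hence $\phi(u)\to\ee^{-u^2/2}$.
By Le Cam's first lemma $Q$ is contiguous to $P$, so $F/L\to1$ under $Q$ as well as under $P$.
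Finally, $\E^Q[F'/L]\le1$, and Markov's inequality applies.
\end{proof}

Such alternatives exist for every $P$ satisfying the assumptions, since we may take $L=F$.
A more concrete case is a correlated version of the Gaussian model in \cite[Section~7]{VW21}.
Let $(\xi_k)$ be Gaussian with common mean $\mu$ and unit variances, and let its unknown correlation matrix vanish on non-edges and have all row sums equal to $r>0$.
Keep $D$ and $r$ fixed, and test $\mu=0$ using $E_k:=\exp(\delta\xi_k-\delta^2/2)$, where $\delta\to0$ and $\delta\sqrt K\to\infty$.
Under the null, $\Var(Y_k-\delta\xi_k)=O(\delta^4)$, so $\sigma\sim\delta\sqrt{Kr}$ and $S/\sigma-\sum_k\xi_k/\sqrt{Kr}\to0$ in $L^2$.
Conditions \eqref{eq:cond} hold with $b=O(\delta)$.
The log-likelihood ratio for $\mu=\theta\sqrt{r/K}$ is $\theta\sum_k\xi_k/\sqrt{Kr}-\theta^2/2$.
Thus $F$ recovers the full likelihood ratio asymptotically, and the correlation matrix enters only through the choice of one stake.

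\subsection*{The price of a graph}

Suppose now that the graph is a precaution and the e-values are in fact independent.
Then it can be much denser than the condition $\eta\to0$ allows.

\begin{theorem}\label{thm:price}
Let $E_1,E_2,\dots$ be IID under $P$ with mean 1 and variance $s^2\in(0,\infty)$.
Fix $\theta>0$ and put $\lambda:=\theta/\sqrt K<1$.
Let $Q$ be the IID alternative with likelihood ratio $L:=\prod_{k\le K}(1+\lambda Y_k)$.
\begin{enumerate}
\item[(a)] For every graph with $D\le\sqrt K/(\ee\theta)$, $F_\lambda$ is a $G$-merging function and
\[
  \bigl(\E^Q|F_\lambda/L-1|\bigr)^2\le\theta^4s^4\ee^{\theta^2s^2}D/(2K).
\]
\item[(b)] If $G$ is a disjoint union of cliques of size $D$, every $G$-merging function satisfies
$\E^QF\le\exp(\theta s^2\sqrt K/D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\lambda\in\Lambda_G$ by Lemma~\ref{lem:ratio}.
The monomials $\prod_{k\in A}Y_k$ are orthogonal under $P$, and there are at most $KD/2$ edges.
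So
\[
  \E^P(L-F_\lambda)^2=\sum_{A\text{ not stable}}(\lambda s)^{2|A|}\le\frac{KD}{2}(\lambda s)^4(1+\lambda^2s^2)^K.
\]
It remains to note that $\E^Q|F_\lambda/L-1|=\E^P|F_\lambda-L|$.

(b) Under $Q$ each $E_k$ has mean $1+\lambda s^2$.
Draw a sample from $Q$ and, independently for each clique, keep its values with probability $1/(1+\lambda s^2)$ and replace them by zeros otherwise.
This gives $G$-dependent e-variables, and therefore $1\ge(1+\lambda s^2)^{-K/D}\E^QF$.
\end{proof}

The product $L$ is the log-optimal e-variable against $Q$ for a statistician who knows that the inputs are independent, and $\E^Q\ln L\to\theta^2s^2/2$.
By (a), it is matched asymptotically on every graph with $D\le\sqrt K/(\ee\theta)$.
By (b) and Jensen's inequality, it cannot be matched on a union of cliques with $D\ge3\sqrt K/\theta$, and all the evidence is lost if $D/\sqrt K\to\infty$.

The same gain appears against fixed alternatives.
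Let the $E_k$ be IID with distribution $Q$, and write $\mu:=\E Y_k>0$ and $s^2:=\E Y_k^2$, with $|Y_k|\le b$.
The best growth rate per variable under known independence is $g(Q):=\max_{\lambda\in[0,1]}\E\ln(1+\lambda Y_1)$.
On any graph, for $\lambda\le1/(4D)$, Theorem~\ref{thm:main} gives
\[
  K^{-1}\E\ln F_\lambda\ge\lambda\mu-\lambda^2(s^2+D\mu^2)/2-2\lambda^3D^2b^3.
\]
Take $\lambda=\mu/s^2$ and let $\mu\to0$ with $D$, $b$, and $s$ fixed.
Then both this bound and $g(Q)$ equal $(1+O(\mu))\mu^2/(2s^2)$.
The gain comes from knowing where the edges are.

\begin{proposition}\label{prop:unknown}
Let $Q$ have finite support and mean greater than 1, fix $D$, and let $K\to\infty$ through multiples of $D$.
If $F$ is a $G$-merging function simultaneously for all graphs of degree less than $D$, then
$\limsup K^{-1}\E\ln F\le g(Q)/D$ for IID inputs from $Q$.
This rate is attained.
\end{proposition}

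The proof is in Appendix~\ref{app:unknown}.

\section{Merging e-values into a p-value}\label{sec:p}

The reciprocal of $F_\lambda$ is a p-value, but Markov's inequality makes it conservative.
For independent e-values, Gaffke's p-value is valid \cite{VT26} and asymptotically matches the $z$-test.
The next result shows that these two properties can be combined on any sufficiently sparse graph.
Its constant is too large for practical use.
Let $\bar\Phi$ be the standard Gaussian tail function.

\begin{theorem}\label{thm:p}
Fix $b\ge1$ and $v>0$, put $\epsilon:=KD^2b^3v^{-3/2}$, and compute $S$ and $V$ from $Y_k:=\min(E_k-1,b)$.
Let $p:=\min(1,\bar\Phi(S/\sqrt V)+5\sqrt\epsilon)$ if $V\ge2v$, and $p:=1$ otherwise.
Then $\P(p\le\alpha)\le\alpha$ for all $G$-valid e-variables and all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
It suffices to show that $\P(V\ge2v,\ S\ge z\sqrt V)\le\bar\Phi(z)+5\sqrt\epsilon$ for every $z$, and we may assume $\delta:=5\sqrt\epsilon<1$.
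Let $\psi$ be 0 below $z-\delta$, 1 above $z$, and linear in between.
Its standard Gaussian mean $\gamma$ is at most $\bar\Phi(z)+0.4\delta$.
The function
\[
  f(w):=\ee^{w^2/2}\int_w^\infty(\psi(t)-\gamma)\ee^{-t^2/2}\dd t
\]
is nonnegative and solves Stein's equation $wf(w)-f'(w)=\psi(w)-\gamma$.
The standard bounds \cite[Lemma~2.4]{CGS11} are $|f|\le\sqrt{\pi/2}$ and $|f''|\le2/\delta$.
Differentiating the equation then gives $|wf'(w)|\le\sqrt{\pi/2}+3/\delta$.

Let $\zeta$ be 0 below $v$, 1 above $2v$, and linear in between.
Put $h(y,u):=\zeta(u)u^{-1/2}f(yu^{-1/2})$ for $u>v$, and $h:=0$ otherwise.
The bounds above give, almost everywhere,
\[
  |\partial_y^2h|\le2\delta^{-1}v^{-3/2},\qquad|\partial_uh|\le5\delta^{-1}v^{-3/2}.
\]
Let $V_k$ be $V$ computed without the vertices of $N[k]$.
Then $|V-V_k|\le2D^2b^2$ and $|T_k|\le Db$.
Since $h\ge0$, $G$-validity implies that $\sum_kY_kh(S-T_k,V_k)$ has expectation at most 0.
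By Taylor's formula this sum is within $11\epsilon/\delta$ of
\[
  Sh(S,V)-V\partial_yh(S,V)=\zeta(V)\bigl(\psi(S/\sqrt V)-\gamma\bigr),
\]
where the right-hand side is read as 0 for $V\le v$.
So the probability in question is at most $\gamma+11\epsilon/\delta\le\bar\Phi(z)+4.2\sqrt\epsilon$.
\end{proof}

If \eqref{eq:cond} holds, $E_k\le1+b$, and $v=o(\sigma^2)$ is chosen so that $\epsilon\to0$, then $p-\bar\Phi(S/\sigma)\to0$ in probability.
For bounded $D$ and $b$ and $\sigma^2$ of order $K$, the choice $v:=K/\ln K$ works.

\begin{remark}
On the edgeless graph, $1/\max_{\lambda\in[0,1]}F_\lambda$ is a p-value \cite{M26,ZD26}.
This fails already on the path 1--2--3.
Let $Y_1$ and $Y_3$ be independent and uniform on $\{\pm1/3\}$, and let $Y_2:=-Y_1-Y_3-Y_1Y_3/6$.
Then $F_\lambda=1+\lambda(\lambda-1/6)Y_1Y_3$, whose maximum over $\lambda\in[0,1/3]$ is always at least $1+1/1296$.
\end{remark}

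\section{Applications}\label{sec:app}

\subsection*{Confidence sets for a bounded mean}

Let $X_1,\dots,X_K\in[0,1]$ have dependency graph $G$ and common mean $\mu$.
Put $Y_k:=X_k-\mu$ and $\ell:=\ln(2/\alpha)$.
Both $1+Y_k$ and $1-Y_k$ are e-variables.
By \eqref{eq:closed}, for each fixed $\lambda\in(0,1/(4D)]$,
\[
  |S|<\ell/\lambda+\lambda V/2+2\lambda^2R
\]
with probability at least $1-\alpha$.
The values of $\mu$ satisfying this inequality form a confidence set.
If $KD^2/\sigma^3\to0$ and $\lambda=\sqrt{2\ell}/\sigma$, the right-hand side is $(1+o_P(1))\sigma\sqrt{2\ell}$.
A poor guess of $\sigma$ affects the width but not the coverage, and $F^*$ needs no guess.

Janson's inequality \cite[Theorem~2.1]{J04} gives the same expression with $\sigma^2$ replaced by its worst-case bound $\chi^*K/4$, where $\chi^*$ is the fractional chromatic number.
Our result covers dyadic data and nondegenerate U-statistics of order two.
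There the vertices are pairs drawn from $n$ individuals, $D=2n-3$, $\sigma^2$ is of order $n^3$, and $F_\lambda$ is a matching polynomial.

\subsection*{Markov random fields}

Validity needs only a conditional mean, so long-range correlations are permitted.
Consider the Ising model on $G$ with spins $X_k=\pm1$ and inverse temperature $\beta$.
Let $m_k$ be the sum of the spins adjacent to $k$, and put
\[
  Y_k:=m_k(X_k-\tanh\beta m_k)/(2D)\in[-1,1].
\]
This variable has mean 0 given all spins other than $X_k$, and no $Y_j$ with $j\notin N[k]$ involves $X_k$.
So $(1+Y_k)_k$ and $(1-Y_k)_k$ are both $G$-valid, and $S$ is proportional to the pseudo-likelihood score.
Inverting \eqref{eq:closed} gives a finite-sample confidence set for $\beta$, on any graph and at any temperature, without a partition function.
Unlike Besag's coding method \cite{B74}, it uses the score of every site.

\subsection*{Testing multiple hypotheses}

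Suppose that $E_k$ tests a hypothesis $H_k$ and that the e-variables of the true hypotheses are valid for the subgraph they induce.
Fix $\lambda\in\Lambda_G$.
Let $e_k^*$ be the value of $F_\lambda$ after replacing each $e_j$, $j\ne k$, by $\min(e_j,1)$.
By monotonicity, $e_k^*=\min_{A\ni k}F_\lambda(\be^A)$.
Taking $A$ to be the set of true hypotheses shows that the largest $e_k^*$ among them is an e-value.
This is family-wise validity in the sense of \cite[Section~5]{VW21}.

\section{Conclusion}\label{sec:concl}

The independence polynomial extends averaging and multiplication to every dependency graph.
It is optimal up to a constant factor for a fixed number of e-values, and it loses nothing asymptotically for many weak e-values on a sparse graph.

Several questions remain open.
We have not described all admissible $G$-merging functions; even for the edgeless graph they go beyond mixtures of products \cite{VW21,VW24}.
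Theorem~\ref{thm:opt} gives optimality against alternatives whose score is asymptotically the sum of the e-values, and other alternatives may call for other functions.
Finally, we do not know a p-value for general graphs that is as sharp in small samples as Gaffke's.

\appendix

\section{Comparisons with existing literature}\label{app:lit}

\subsection{Merging e-values}

The complete graph is treated in \cite{VW21,W25}, and independent and sequential e-values in \cite{VW21,VW24}.
For the edgeless graph, $G$-validity is the co-validity of Ming et al.\ \cite{M26} and the leave-one-out null of Zhu and Duchi \cite{ZD26}, and $F_\lambda$ is the betting product used in \cite{WR24}.
The proof of Theorem~\ref{thm:p} is Stein's method arranged as a dual certificate in the sense of \cite{ZD26}.
Making an asymptotic test valid by an explicit error term goes back to Romano and Wolf \cite{RW00}.
The form of optimality in Theorem~\ref{thm:opt} is that of Bell and Cover \cite{BC80}.

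\subsection{Sums with a dependency graph}

Splitting a sum into independent parts is due to Hoeffding \cite{H63} and was developed for general graphs by Janson \cite{J04}.
Henzi and Ziegel \cite{HZ22} use the corresponding average of products for overlapping forecasts.
These methods do not adapt to the covariances.
Normal approximations \cite{CS04,CJ98} and cumulant bounds \cite{FMN16} do involve the true variance, but need moment or boundedness assumptions, and the central limit part of Theorem~\ref{thm:opt} is of this known type.
Inequality \eqref{eq:closed} instead uses the observed covariances and assumes only a lower bound on the variables.

\subsection{The local lemma}

The region $\Lambda_G$ and the distribution $\pi$ in \eqref{eq:mix} are Shearer's \cite{S85}.
Scott and Sokal \cite{SS05} relate them to the hard-core lattice gas, and Holroyd and Liggett \cite{HL16} study $\pi$ as a one-dependent process.
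The two terms in Theorem~\ref{thm:main} begin the classical Mayer series.
That series converges only for small $|x_k|$, whereas e-values require a bound for arbitrarily large positive $x_k$.
We are not aware of an earlier use of the independence polynomial for merging e-values.

\section{Merging when the graph is unknown}\label{app:unknown}

\begin{proof}[Proof of Proposition~\ref{prop:unknown}]
Let $\lambda\in(0,1]$ attain $g(Q)$.
A graph of degree less than $D$ can be coloured with $D$ colours.
The function $\prod_k(1-\lambda+\lambda e_k)^{1/D}$ is at most the average of the products over the colour classes.
So it is valid for all such graphs, and its rate is $g(Q)/D$.

For the upper bound we use the dual distribution of Honda and Takemura \cite{HT10}.
Optimality of $\lambda$ means that $d:=\E^Q[Y_1/(1+\lambda Y_1)]\ge0$ and $(1-\lambda)d=0$.
The measure $P(a):=Q(a)/(1-\lambda+\lambda a)$ has mass $1-\lambda d$ and first moment 1.
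Put the remaining mass at 0; it is positive only if $\lambda=1$, in which case $Q(0)=0$.
Then $\KL(Q\|P)=g(Q)$.

Averaging $F$ over permutations of its arguments preserves validity and, by Jensen's inequality, does not decrease $\E\ln F$.
So let $F$ be symmetric.
Split $[K]$ into $m:=K/D$ cliques and fill them independently.
With probability $1-1/m$ a clique repeats a single draw from $P$, and otherwise it holds $D$ independent draws.
This gives $G$-dependent e-variables.

Let $Q$ have $q$ atoms, and let $\be$ be a vector in which atom $a$ occurs $n_a$ times.
Its entries can be rearranged into $\lfloor n_a/D\rfloor$ constant cliques for each $a$ and fewer than $q$ further cliques.
Let $Q'$ be the distribution proportional to the numbers $\lfloor n_a/D\rfloor$.
By the method of types \cite[Theorem~11.1.4]{CT06}, our e-variables form a rearrangement of $\be$ with probability at least $m^{-C}\exp(-m\KL(Q'\|P))$ for large $m$, where $C$ does not depend on $m$ or $\be$.
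Hence
\[
  \ln F(\be)\le m\KL(Q'\|P)+C\ln m.
\]
For IID inputs from $Q$, the bounded quantity $\KL(Q'\|P)$ tends to $g(Q)$ in probability, and the claim follows.
\end{proof}

\end{document}
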